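\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Large dispersive shocks in Quantum Hydrodynamics]{Stability and instability of large dispersive shocks in Quantum Hydrodynamics with linear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectrum of shock profiles for the 1-D Euler system with Bohm potential, linear viscosity and pressure $\rho^\gamma$, with no smallness assumption on the amplitude. For $1\le\gamma\le5/3$ we prove that a monotone profile is spectrally stable if and only if its end states are subsonic or sonic, and that stability persists past the onset of oscillations. For larger $\gamma$ we give explicit sufficient conditions. We then show that this criterion does not hold for all profiles: for every sufficiently large $\gamma$ there is an oscillatory profile with strictly subsonic end states and an unstable eigenvalue.
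\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the spectral stability of traveling waves of the Quantum Hydrodynamics system
\begin{equation}\label{sys}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\Big(\frac{m^2}{\rho}+\rho^\gamma\Big)_x=\epsilon\mu m_{xx}+\epsilon^2k^2\rho\Big(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x.
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$ and the momentum $m=\rho u$, and the parameters satisfy $\gamma\ge1$ and $\epsilon,\mu,k>0$. We write $c$ for the sound speed, $s$ for the speed of the wave, and mark its end states by $\pm$.

The study of dispersive shocks goes back to works such as \cite{GP}. For the $p$-system with viscosity and capillarity, Humpherys \cite{Hu} proved that weak monotone shocks are spectrally stable. For \eqref{sys}, Lattanzio, Marcati and Zhelyazov \cite{LMZ} constructed profiles for weak shocks, and for large shocks when viscosity dominates. They proved that the essential spectrum is stable if
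\begin{equation}\label{sub}
|u^-|\le c^-,\qquad |u^+|\le c^+,
\end{equation}
bounded the unstable eigenvalues, and gave in \cite{LMZn} numerical evidence of stability. Zhelyazov \cite{Zh} later obtained profiles for all $\mu$ and $k$. The only proof of stability of the point spectrum known to us is that of Folino, Plaza and Zhelyazov \cite{FPZ}. It requires a sufficiently small amplitude and $0<s<\min\{2,\frac{\gamma+1}2\}c^-$. For large shocks of the isentropic Navier--Stokes system, which has no dispersion, see \cite{HH}.

Condition \eqref{sub} is necessary for stability, and the natural question is whether it is sufficient. We first show that it is, for \emph{every monotone profile} and $1\le\gamma\le5/3$ (Theorem \ref{t:iff}). This includes sonic end states and the critical ratio $\mu/k$ at which oscillations appear. As a consequence, each shock satisfying \eqref{sub} also has stable oscillatory profiles (Corollary \ref{c:osc}). Both results come from an explicit criterion valid for all $\gamma$ (Theorem \ref{t:crit}), which contains the weak shock result of \cite{FPZ}. The proof is a weighted energy estimate in integrated variables, a method due to \cite{MN,Go} and used in \cite{Hu,FPZ}. The main new ingredient is the unbounded weight $1/(P-P^+)$, where $P$ is the density profile.

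Next we show that in general the answer is \emph{negative}. For all large $\gamma$ there is an unstable oscillatory profile, and the Mach numbers of its end states tend to zero as $\gamma\to\infty$ (Theorem \ref{t:unst}). Unstable oscillatory fronts were found for generalized KdV--Burgers equations in \cite{PSW}. Our argument is different: it reduces the problem to a periodic Schr\"odinger system with point interactions, and then uses normal families.

The counterexample is not quantitative, and it lies outside the dominant viscosity regime of \cite{LMZ}. We do not settle the case of strongly oscillatory profiles with $\gamma\le5/3$, nor that of monotone profiles with $\gamma>5/3$ outside Theorem \ref{t:crit}.

Section \ref{s:prof} recalls the profile equation, and Section \ref{s:mon} contains pointwise bounds for monotone profiles. The stability results are proved in Section \ref{s:stab} and the instability result in Section \ref{s:unst}.

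\section{Profile equation}\label{s:prof}
We allow the pressure $p(\rho)=K\rho^\gamma$ with any $K>0$, so that $c^2=p'(\rho)$. If $\gamma>1$, multiplying $(\rho,m)$ by a constant restores $K=1$ and changes no velocity. Let $\kappa=k^2/2$.

A profile is a solution $(\rho,m)=(P,J)(y)$, $y=(x-st)/\epsilon$, with distinct limits $(P^\pm,J^\pm)$ at $\pm\infty$. Integrating \eqref{sys} as in \cite{LMZ} gives $J=sP-A$ with $A$ constant, and
\begin{equation}\label{prof}
\kappa P(\ln P)''+s\mu P'=f(P):=p(P)-p(P^+)+A^2\Big(\frac1P-\frac1{P^+}\Big).
\end{equation}
The function $f$ is strictly convex and its zeros are $P^\pm$. We use the notation
\[
v=\frac AP=s-u,\qquad \alpha=c^2-u^2,\qquad \sigma=-\frac{P'}P,\qquad q=-f'(P^+).
\]
Thus $f'(P)=c^2-v^2=\alpha-s(2v-s)$. Along solutions of \eqref{prof},
\begin{equation}\label{H}
H=\int^P\frac{f(\varrho)}{\varrho^2}\,d\varrho-\frac{\kappa\sigma^2}2\qquad\text{satisfies}\qquad H'=s\mu\sigma^2 .
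\end{equation}
Hence $s\neq0$, and by reflection we assume from now on that $s>0$. Then \eqref{H} forces $P^+<P^-$, so $q>0$. Conversely, if $P^+<P^-$ there is a profile for all $\mu,k>0$ \cite{Zh}. It is the branch of the unstable manifold of the saddle $P^-$ that points towards $P^+$, which converges to $P^+$ by \eqref{H} and LaSalle's principle. Both limits are attained exponentially fast.

If $A<0$, then $u^+>|v^+|>c^+$. So \eqref{sub} implies $A>0$, which is the case of a Lax 2-shock.

Measuring velocities in units of $\sqrt q$ and lengths in units of $s\mu/q$, we can arrange that
\begin{equation}\label{norm}
s\mu=q=1 .
\end{equation}
The new value of $\kappa$ is then $k^2q/(2s^2\mu^2)$.

\section{Monotone shock profiles}\label{s:mon}
In this section we assume \eqref{norm}. For $P^+<P\le P^-$ let
\[
\Pi=P-P^+,\quad z=\frac{P^+}P,\quad \Omega=-\frac{f(P)}\Pi\ge0,\quad E=f'(P)+\Omega,\quad S=\Pi f''(P).
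\]
Set $\chi=\min\{1,2z\}$ if $\gamma\le2$, and $\chi=\gamma z$ if $\gamma>2$.

\begin{lemma}\label{l:alg}
We have $\Omega\le z$, $\ S-zE+z^2\Omega\ge z^2$, and $0<E\le\chi(1-\Omega)$.
\end{lemma}
\begin{proof}
Let $d=(p(P)-p(P^+))/\Pi$, so that $(c^+)^2\le d\le c^2$. Since $v=zv^+$ and $(v^+)^2-(c^+)^2=1$,
\begin{align*}
\Omega&=z(v^+)^2-d,& 1-\Omega&=(1-z)(v^+)^2+d-(c^+)^2,\\
E&=z(1-z)(v^+)^2+c^2-d,& S&=2z^2(1-z)(v^+)^2+\Pi p''(P).
\end{align*}
This gives $\Omega\le z$ and $E>0$. With $P_\theta=P^++\theta\Pi$ we have
\begin{equation}\label{int}
c^2-d=\Pi\int_0^1\theta p''(P_\theta)\,d\theta,\qquad d-(c^+)^2=\Pi\int_0^1(1-\theta)p''(P_\theta)\,d\theta .
\end{equation}
As $Pp''(P)$ is nonnegative and nondecreasing,
\[
S-zE-z^2(1-\Omega)=\Pi\int_0^1\Big(p''(P)-z\frac{P_\theta}Pp''(P_\theta)\Big)d\theta\ge0 .
\]
Next, $d=c^2(1-z^\gamma)/(\gamma(1-z))$, so the elementary inequality $1+(\gamma-1)(1-z)\le z^{1-\gamma}$ is equivalent to $c^2-d\le(\gamma-1)(1-z)d$. Since $d\le z(v^+)^2$, we get
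\[
E\le\gamma z(1-z)(v^+)^2\le\gamma z(1-\Omega).
\]
If $\gamma\le2$, then $p''$ is nonincreasing, and \eqref{int} also gives $E\le1-\Omega$.
\end{proof}

Along the profile define
\[
\ell=-\frac{P'}\Pi,\qquad r=\frac{\ell'}\ell,\qquad \tau=1-\frac\ell2 .
\]
Then $\sigma=(1-z)\ell$, $z'=z(1-z)\ell$ and $\Omega'=\ell E$. Equation \eqref{prof} and its derivative become
\begin{align}
\Omega&=\ell+\kappa\ell(r-z\ell),\label{ell}\\
\kappa r'&=E-r+\kappa\big(2z\ell r-r^2+z(1-z)\ell^2\big).\label{r}
\end{align}

\begin{lemma}\label{l:mon}
The profile is monotone if and only if $\kappa\le1/4$, that is, $s^2\mu^2\ge2k^2q$ in the original units. In this case, on the whole line,
\begin{equation}\label{bounds}
0<\ell<2z,\qquad (1-z)\ell\le\tau^2,\qquad 0<r<\chi\tau .
\end{equation}
\end{lemma}
\begin{proof}
If $\kappa>1/4$, then $P^+$ is a focus, as observed in \cite{LMZ}. Let $\kappa\le1/4$, and consider the maximal interval $(-\infty,y_0)$ on which $\Pi,\ell>0$. As $y\to-\infty$ we have $\ell\to0$ and $r\to\nu_0$, the positive root of $\kappa\nu^2+\nu=E(P^-)$.

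By \eqref{r}, $r'>0$ wherever $r=0$. Hence $r>0$ and $\ell$ increases. By \eqref{ell} and Lemma \ref{l:alg}, $\ell-z\ell^2/4<z$, that is,
\[
\frac{4\ell}{4+\ell^2}<z<1 .
\]
So $\ell$ never reaches $2$, and therefore $y_0=+\infty$. It also follows that $\ell<2z$ and $1-z<4\tau^2/(4+\ell^2)\le\tau^2/\ell$.

Near $-\infty$ we have $r<\chi\tau$, because $\nu_0<E(P^-)\le\chi$. Suppose equality occurs at a first point, and freeze $\chi$ at its value there. Since $\chi$ is nondecreasing in $y$, we have $r'-\chi\tau'\ge0$ at that point. On the other hand, \eqref{r}, \eqref{ell}, Lemma \ref{l:alg} and $z\le\chi$ give
\begin{align*}
\frac\kappa\chi(r'-\chi\tau')&\le1-\Omega-\tau+\kappa\Big(2z\ell\tau-\chi\tau^2+(1-z)\ell^2+\frac{\chi\ell\tau}2\Big)\\
&=-\frac\ell2+\kappa(\ell^2+2z\ell\tau-\chi\tau)<-\frac\ell2+2\kappa\ell\le0,
\end{align*}
a contradiction.
\end{proof}

The energy estimate will use the following condition:
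\begin{equation}\label{cond}
\frac{\alpha}{P-P^+}\ \text{ is a nonnegative, nonincreasing function of }P\in(P^+,P^-].
\end{equation}
It implies \eqref{sub}. The next lemma gives a converse.

\begin{lemma}\label{l:sub}
Let $1\le\gamma\le2$ and assume \eqref{sub}. Then $P^-<6P^+$. Moreover, \eqref{cond} holds if $(\gamma+1)u^-\le2s$, and this inequality is automatic when $\gamma\le5/3$.
\end{lemma}
\begin{proof}
Evaluate $z$ and $d$ at $P^-$, where $\Omega=0$. Using $v^+-v^-=u^--u^+$ and the concavity of $p'$,
\[
\frac{(1-z)^2}z\,d=(v^+-v^-)^2\le2\big((c^+)^2+(c^-)^2\big)\le4d .
\]
Hence $z\ge3-2\sqrt2>1/6$. The ratio $d/(c^-)^2$ is the mean of $\theta^{\gamma-1}$ over $[z,1]$. For $\gamma\le5/3$ it is at least the mean of $\theta^{2/3}$ over $[\frac16,1]$, namely $\frac{18}{25}(1-6^{-5/3})>\frac{17}{25}$. Then $(v^-)^2=zd>(c^-)^2/9$. So $s-u^-=v^-\ge\frac{\gamma-1}2u^-$, which is the stated inequality.

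Now assume $(\gamma+1)u^-\le2s$. Since $u$ increases with $P$,
\[
Pc\,\frac{d}{dP}\Big(\frac uc\Big)=s-\frac{\gamma+1}2u\ge0\qquad\text{on }[P^+,P^-].
\]
So $1-u/c$ is nonincreasing, and it is nonnegative by \eqref{sub}. The function $c(c+u)=c^2+sc-Ac/P$ is concave and nonnegative on $[P^+,P^-]$, so $c(c+u)/\Pi$ is nonnegative and nonincreasing as well. The product of these two functions is $\alpha/\Pi$.
\end{proof}

\section{Linearization and stability results}\label{s:stab}
In the variables $(t/\epsilon,y)$, the linearization of \eqref{sys} about a profile is
\[
L\begin{bmatrix}\tilde\rho\\ \tilde J\end{bmatrix}
=\begin{bmatrix}s\tilde\rho-\tilde J\\
(2v-s)\tilde J-\alpha\tilde\rho+\mu\tilde J'+\kappa(\tilde\rho''+2\sigma\tilde\rho'+\sigma^2\tilde\rho)\end{bmatrix}' .
\]
This is the operator of \cite{LMZ}. We consider it on $H^1\times L^2$ with domain $H^3\times H^2$. The profile is \emph{spectrally stable} if $L$ has no spectrum in
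\[
\Sigma=\{\lambda\in\mathbb C:\ \Re\lambda\ge0,\ \lambda\ne0\}.
\]

\subsection{Essential spectrum}
At an end state, modes $e^{\nu y}$ correspond to the four roots of
\begin{equation}\label{char}
(\lambda-s\nu)^2+(2u\nu-\mu\nu^2)(\lambda-s\nu)-\alpha\nu^2+\kappa\nu^4=0 .
\end{equation}
The following facts are essentially known, see \cite{LMZ}.

\begin{lemma}\label{l:ess}
If $\alpha\ge0$ and $\lambda\in\Sigma$, then \eqref{char} has two roots on each side of the imaginary axis. Under \eqref{sub}, the spectrum of $L$ in $\Sigma$ consists of eigenvalues with exponentially decaying eigenfunctions. If \eqref{sub} fails, the profile is not spectrally stable.
\end{lemma}
\begin{proof}
Let $\nu=i\xi$ with $\xi$ real, and $\tilde\lambda=\lambda-is\xi$. If $\nu$ is a root, then $\xi\ne0$ and $\tilde\lambda\ne0$. Dividing \eqref{char} by $\tilde\lambda$ gives
\[
\Re\tilde\lambda+\mu\xi^2+(\alpha\xi^2+\kappa\xi^4)\Re(1/\tilde\lambda)=0,
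\]
which is impossible. As $\lambda\to+\infty$, the numbers $\nu/\sqrt\lambda$ tend to the roots of $\kappa\omega^4-\mu\omega^2+1$, two of which lie on each side of the axis. This proves the first claim. Under \eqref{sub}, $L-\lambda$ is therefore Fredholm of index zero \cite{Sa}, which gives the second.

For small $\xi$, the solutions of \eqref{char} with $\nu=i\xi$ are
\[
\tilde\lambda=-i(u\pm c)\xi-\frac\mu2\Big(1\pm\frac uc\Big)\xi^2+O(\xi^3).
\]
The corresponding $\lambda$ belong to the spectrum, and one of them has positive real part if $|u|>c$.
\end{proof}

\subsection{Point spectrum for a monotone profile}
\subsubsection{System in integrated variables}
Let $(\tilde\rho,\tilde J)$ be an eigenfunction with $\lambda\in\Sigma$, and write $\rho=\tilde\rho$. Since $L$ is in divergence form, there are decaying functions $\varphi,M$ with $\varphi'=\rho$ and $M'=-\tilde J$. They satisfy
\begin{align}
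\lambda\varphi&=s\rho+M',\label{e1}\\
\lambda M&=(2v-s)M'+\mu M''+\alpha\rho-\kappa(\rho''+2\sigma\rho'+\sigma^2\rho).\label{e2}
\end{align}
Put $X=M+s\varphi$ and $\psi=X/\lambda$. Then $X'=\lambda\varphi$, $\psi'=\varphi$ and $M=\lambda\psi-s\psi'$. The system is equivalent to
\begin{equation}\label{psi}
\kappa\psi''''+(s\mu+2\kappa\sigma)\psi'''+(\kappa\sigma^2+v^2-c^2-\mu\lambda)\psi''-2\lambda v\psi'+\lambda^2\psi=0 .
\end{equation}
Conversely, a nonzero exponentially decaying solution of \eqref{psi} gives an eigenfunction.

\subsubsection{A weighted identity}
\begin{lemma}\label{l:id}
Let $g>0$ be smooth and $\ell=g'/g$. Solutions of \eqref{e1}--\eqref{e2} with $\rho=\varphi'$ satisfy
\begin{equation}\label{id}
s\Re\lambda\;g\big(|M|^2+\alpha|\varphi|^2+\kappa|\rho|^2\big)+\tfrac12(\alpha g)'|X|^2+g\mathcal D=(g\mathcal F)',
\end{equation}
where
\begin{align*}
\mathcal D&=s\mu|M'|^2+\big(s\mu\ell+f'(P)\big)\Re(M'\bar M)+\tfrac{\kappa\ell}2|s\rho|^2+\kappa\Re(s\bar\rho N),\\
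N&=2(\ell-\sigma)M'+\big(\ell'-2\sigma'+(\ell-\sigma)^2\big)M,\\
\mathcal F&=s\mu\Re(M'\bar M)+\tfrac\alpha2|X|^2+\tfrac\kappa2|s\rho|^2-s\kappa\Re\big(\bar M\rho'-\bar M'\rho+(2\sigma-\ell)\bar M\rho\big).
\end{align*}
\end{lemma}
\begin{proof}
Move all terms of \eqref{e2} to the left, multiply by $sg\bar M$ and take real parts. Write $\equiv$ for equality up to the derivatives collected in $(g\mathcal F)'$. The viscous term is
\[
-s\mu g\Re(M''\bar M)\equiv s\mu g\big(|M'|^2+\ell\Re(M'\bar M)\big).
\]
From $s\rho=X'-M'$ and $\Re(X'\bar M)=\frac12(|X|^2)'-s\Re\lambda|\varphi|^2$ we get
\[
-s\alpha g\Re(\rho\bar M)\equiv\tfrac12(\alpha g)'|X|^2+s\Re\lambda\,\alpha g|\varphi|^2+\alpha g\Re(M'\bar M).
\]
Finally, since $M''=\lambda\rho-s\rho'$,
\begin{align*}
g\Re\big(\bar M(\rho''+2\sigma\rho'+\sigma^2\rho)\big)&\equiv g\Re\big(\bar\rho(M''+N)\big)\\
&\equiv g\big(\Re\lambda+\tfrac{s\ell}2\big)|\rho|^2+g\Re(\bar\rho N).
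\end{align*}
We add these terms and use $\alpha-s(2v-s)=f'(P)$.
\end{proof}

Our weight will grow at $+\infty$, so we need a decay rate for eigenfunctions.

\begin{lemma}\label{l:dec}
Assume \eqref{norm}, $\kappa\le1/4$, $\alpha(P^+)\ge0$ and $\lambda\in\Sigma$. Then \eqref{char} at $P^+$ has no root with $-1\le\Re\nu<0$.
\end{lemma}
\begin{proof}
Let $\nu=-a/2+i\xi$ be a root, with $0<a\le2$. Apply \eqref{id} to the constant state $P^+$, with $\psi=e^{\nu y}$ and $g=e^{ay}$. Then $g\mathcal F$ is constant and $N=2ia\xi M$, so
\begin{multline*}
s\Re\lambda\big(|M|^2+\alpha|\varphi|^2+\kappa|\rho|^2\big)+\frac{a\alpha}2|X|^2\\
+\Big((1-2\kappa a)\xi^2+\frac{a(2-a)}4\Big)|M|^2+\frac{\kappa a}2|s\rho+2i\xi M|^2=0 .
\end{multline*}
All terms are nonnegative, and $M$, $X$, $\rho$ do not vanish. Hence $s\rho=-2i\xi M$, $\xi\ne0$, $a=2$, $\kappa=1/4$ and $\alpha=0$. In particular $2v-s=\mu=1/s$. The relation $s\nu^2=-2i\xi(\lambda-s\nu)$ and equation \eqref{e2} now give, respectively,
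\[
\lambda=\frac{is(1+\xi^2)}{2\xi},\qquad \lambda=\frac1s\Big(\nu+\nu^2+\frac{i\xi\nu^2}2\Big)=-\frac{i\xi(1+\xi^2)}{2s}.
\]
These two values have imaginary parts of opposite sign, a contradiction.
\end{proof}

\subsubsection{Absence of unstable eigenvalues}
\begin{theorem}\label{t:crit}
Let $\gamma\ge1$. Set $C_\gamma=2$ if $\gamma\le2$, and $C_\gamma=\gamma^2$ if $\gamma>2$. If \eqref{cond} holds and $s^2\mu^2\ge C_\gamma k^2q$, then the profile is spectrally stable.
\end{theorem}
\begin{proof}
Use \eqref{norm}, so that $\kappa\le1/(2C_\gamma)\le1/4$ and $\kappa\chi\le z/2$. By Lemma \ref{l:ess}, it suffices to exclude an eigenvalue $\lambda\in\Sigma$.

\emph{Step 1: completing squares.} Take $g=1/\Pi$ in \eqref{id}. Then $g'/g$ is the function $\ell$ of Section \ref{s:mon}, and
\[
N=\ell\big(2zM'+((2z-1)r+z(2-z)\ell)M\big).
\]
The last two terms of $\mathcal D$ add up to at least $-\kappa|N|^2/(2\ell)$. Let $2\vartheta=(1-z)\Omega-f'(P)$. Since $\frac d{dy}f'(P)=-\ell S$,
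\[
2(\vartheta'+\ell\vartheta)=\ell\big(S-zE+(1+(1-z)^2)\Omega\big).
\]
Define
\[
Z=M'+\tfrac12\big(\ell+(1-z)\Omega\big)M,\qquad n=\kappa(1-z)\Big(\ell-\frac rz\Big).
\]
By \eqref{ell}, $\ell-(1-z)\Omega=z\ell(1+n)$. We obtain
\begin{equation}\label{Q}
\mathcal D+\frac{(g\vartheta|M|^2)'}g\ge\mathcal Q:=|Z|^2+\frac{\ell V}2|M|^2-\frac{\kappa\ell}2|2zZ+TM|^2,
\end{equation}
where
\[
V=S-zE+z^2\Omega-\frac\ell2z^2(1+n)^2,\qquad T=(2z-1)r+z^2\ell n .
\]

\emph{Step 2: positivity of $\mathcal Q$.} By \eqref{bounds}, $-(1-z)\tau/2\le n\le\tau^2/4$. Lemma \ref{l:alg} and $\tau(1-\tau)\le1/4$ then give
\[
V\ge z^2\Big(1-(1-\tau)\big(1+\tfrac9{16}\tau^2\big)\Big)\ge\frac56z^2\tau .
\]
If $n\ge0$, then $z\ell n\le(1-\tau)\tau^2/2\le\tau/8$. If $n<0$, then $z\ell|n|\le z^2(1-z)\tau\le4\tau/27$. Therefore
\[
|T|\le\Big(\frac{|2z-1|\chi}z+\frac16\Big)z\tau .
\]
For $\gamma\le2$ we have $z>1/6$ by Lemma \ref{l:sub}, so the bracket is at most $3/2$. For $\gamma>2$ it is at most $\gamma+\frac16\le\frac{13}{12}\gamma$. In both cases $\kappa T^2\le\frac35z^2\tau^2$. It follows that
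\[
2\kappa z^2\ell+\frac{\kappa T^2}V\le1-\tau+\frac{18}{25}\tau<1 .
\]
By the Cauchy--Schwarz inequality, $\mathcal Q$ is positive definite in $(Z,M)$ at every point.

\emph{Step 3: integration.} We have $g\le Ce^{2y}$ for $y\ge0$, and $g$ is bounded for $y\le0$. By Lemma \ref{l:dec}, $\psi$ and its derivatives are $O(e^{-by})$ at $+\infty$ for some $b>1$. So we can integrate \eqref{id} and \eqref{Q} with no boundary terms. Condition \eqref{cond} gives $\alpha\ge0$ and $(\alpha g)'\ge0$, whence $\int g\mathcal Q\,dy\le0$. Thus $M=0$, and $\psi$ is a multiple of $e^{\lambda y/s}$. Since $\psi$ decays, it vanishes.
\end{proof}

Combining Theorem \ref{t:crit} with Lemmas \ref{l:mon}, \ref{l:sub} and \ref{l:ess}, we obtain the main stability result.

\begin{theorem}\label{t:iff}
Let $1\le\gamma\le5/3$. A monotone profile of \eqref{sys} is spectrally stable if and only if $|u^\pm|\le c^\pm$. The same is true for $5/3<\gamma\le2$, provided $(\gamma+1)u^-\le2s$.
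\end{theorem}

\begin{remark}
Fix $\gamma\ge1$, $\mu$, $k$, $P^-$ and $0<s<2c^-$, and let $P^+\to P^-$ with $A>0$. Then $q\to0$ and $\alpha\to s(2c^--s)>0$, while $d\alpha/dP$ stays bounded. So Theorem \ref{t:crit} applies to all sufficiently weak shocks of this kind, including those of \cite{FPZ}.
\end{remark}

\subsection{Stable oscillatory profiles}
\begin{corollary}\label{c:osc}
Fix $\mu$ and a shock as in Theorem \ref{t:iff} that satisfies \eqref{sub}, and let $k_*=s\mu/\sqrt{2q}$. There is $k_1>k_*$ such that the oscillatory profiles with $k_*<k<k_1$ are spectrally stable.
\end{corollary}
\begin{proof}
Otherwise there are $k_j\downarrow k_*$ with eigenvalues $\lambda_j\in\Sigma$. The profiles, suitably translated, converge uniformly and have uniform exponential tails.

By homogeneity, $|\lambda^2+\mu\lambda\xi^2+\kappa\xi^4|\ge C^{-1}(|\lambda|+\xi^2)^2$ for $\Re\lambda\ge0$. For $|\lambda|\ge1$, \eqref{psi} and Plancherel's theorem give
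\[
\|(|\lambda|+\xi^2)^2\hat\psi\|_{L^2}\le C\|(|\lambda|+\xi^2)^{3/2}\hat\psi\|_{L^2}.
\]
So the $\lambda_j$ are bounded, and we may assume $\lambda_j\to\lambda_*$.

Write \eqref{psi} as a first order system for $Y=(X,\varphi,\rho,\rho')$, and normalize $|Y_j(0)|=1$. A subsequence converges to a solution $Y\ne0$ for $(\lambda_*,k_*)$. By the conjugation lemma \cite{MZ}, on each half line the system is conjugate to its constant coefficient limit by a matrix $I+O(e^{-\theta|y|})$, $\theta>0$, which is continuous in $(\lambda,k)$ near $(\lambda_*,k_*)$. If $\lambda_*\ne0$, then $Y$ decays at both ends, contrary to Theorem \ref{t:iff}.

Let $\lambda_*=0$. At $+\infty$ the two stable roots tend to those of $\kappa\nu^2+s\mu\nu+q$, so $Y$ decays there. At $-\infty$ one unstable root has a positive limit, and the other is $\lambda/(v^-+c^-)+O(\lambda^2)$. Hence $Y(-\infty)$ is a multiple of $(v^-+c^-,1,0,0)$. But $X'=0$ and $X(+\infty)=0$, so $Y(-\infty)=0$. Now $\rho$ solves the linearization of \eqref{prof} and decays at the saddle, so it is a multiple of $P'$. Since $\int\rho\,dy=0$, we get $Y=0$, a contradiction.
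\end{proof}

\section{Unstable profiles with subsonic end states}\label{s:unst}
We now drop \eqref{norm}. We take $\kappa=s=A=P^+=1$, $P^-=R>1$ and
\begin{equation}\label{fam}
p(\rho)=\frac{1-1/R}{R^\gamma-1}\,\rho^\gamma .
\end{equation}
Then $f(R)=0$, $u^+=0$ and $u^-=1-1/R$. Moreover $c^-\to\infty$ as $\gamma\to\infty$. Let $\mathbb C_+=\{\Re\lambda>0\}$.

\subsection{The limit of large $\gamma$}
Consider on $y\ge0$ the pressureless profile
\begin{equation}\label{p0}
P(\ln P)''+\mu P'=\frac1P-1,\qquad P(0)=R,\quad P'(0)=0.
\end{equation}
By \eqref{H} it tends to $1$ exponentially. The \emph{half line problem} is to find a nonzero decaying solution of \eqref{psi}, with this $P$ and with $c=0$, such that $\varphi(0)=\rho(0)=0$. By Lemma \ref{l:ess}, for $\lambda\in\mathbb C_+$ the solutions decaying at $+\infty$ form a plane, which depends holomorphically on $\lambda$ \cite{Sa}.

\begin{lemma}\label{l:wall}
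If the half line problem has a solution for some $R$, $\mu$ and $\lambda_0\in\mathbb C_+$, then for all large $\gamma$ the profile given by \eqref{fam} has an eigenvalue in $\mathbb C_+$.
\end{lemma}
\begin{proof}
Translate the profile so that $y=0$ is the first point where $p(P)=\gamma^{-3/4}$. Then $P(0)\to R$. On $y\le0$ we have $c^2\ge\Gamma:=\gamma^{1/4}/R$. There also $\sigma>0$, since $\sigma'+\mu\sigma=-f/P$, and $\sigma^2\le2(R-P)\to0$ by \eqref{H}.

\emph{The right half line.} While $\sigma$ is small, $P$ is close to $R$ and $p(P)\le2\gamma^{-3/4}$, we have $C^{-1}\le\sigma'\le C$. As $p(P)$ falls from $2\gamma^{-3/4}$ to $\gamma^{-3/4}$, $\ln P$ drops by $(\ln2)/\gamma$. Hence $\sigma\ge C^{-1}\gamma^{-1/2}$ on an interval $[0,y_1]$ independent of $\gamma$, and
\[
\int_0^{y_1}c^2\,dy\le C\gamma^{1/2}p(P(0))\to0 .
\]
On $[0,y_1]$ the profile converges in $C^1$ to the solution of \eqref{p0}. For $y\ge y_1$ the latter stays in a compact subset of $(0,R)$, by \eqref{H}, and there $p\to0$ in $C^1$. Since the rest point $P=1$ is exponentially stable, the coefficients of \eqref{psi} converge uniformly on $[y_1,\infty)$. They also converge in $L^1(0,y_1)$. By roughness of exponential dichotomies \cite{Co} and Gronwall's lemma, the plane of solutions decaying at $+\infty$, evaluated at $y=0$, converges to that of the pressureless equation, locally uniformly in $\lambda\in\mathbb C_+$.

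\emph{The left half line.} Multiplying \eqref{psi} by $-\bar\rho/\lambda$ and integrating over an interval gives
\begin{multline}\label{en}
\int\Big(\lambda|\varphi|^2+\mu|\rho|^2+\frac{|\rho'|^2+c^2|\rho|^2}\lambda\Big)
=\Big[\lambda\psi\bar\varphi+\frac{\rho'\bar\rho}\lambda\Big]\\
+\int\Big(\frac{(\mu+2\sigma)\rho'+(\sigma^2+v^2)\rho}\lambda-2v\varphi\Big)\bar\rho .
\end{multline}
Apply this on $(-\infty,0)$ to a decaying solution, with $\lambda$ in a compact subset of $\mathbb C_+$. For large $\Gamma$, the real part yields
\[
I:=\|\varphi\|^2+\Gamma\|\rho\|^2+\|\rho'\|^2\le C\big(|\psi\varphi|+|\rho\rho'|\big)(0).
\]
Also $|\varphi(0)|^2+|\rho(0)|^2\le2\|\rho\|(\|\varphi\|+\|\rho'\|)\le2\Gamma^{-1/2}I$. So the plane of solutions decaying at $-\infty$ converges to $\{\varphi(0)=\rho(0)=0\}$.

\emph{Conclusion.} Near $\lambda_0$, the determinant of suitable holomorphic bases of the two planes is an Evans function. It converges to a holomorphic function whose zeros are the eigenvalues of the half line problem. These eigenvalues are isolated, because \eqref{en} on $(0,\infty)$ and Young's inequality exclude large real $\lambda$. Hurwitz's theorem completes the proof.
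\end{proof}

\subsection{Schr\"odinger variables}
We rewrite the pressureless equation using the Madelung transform \cite{Ma}. For the solution of \eqref{p0} we have $v=1/P$, and we take $H=1/P-1/(2P^2)-\sigma^2/2$. Set
\[
\Psi=\sqrt P\exp\Big(-\frac i2\int_0^y\frac{dy}P\Big),\qquad W=\frac{\mu\sigma-H}2 .
\]
Then $\Psi'=-\frac12(\sigma+iv)\Psi$, $\Psi''=W\Psi$ and $2W'=-\mu P''/P$. Write $\Psi_+=\Psi$ and $\Psi_-=\bar\Psi$. For new unknowns $\eta_\pm,\zeta_\pm$ define the linear forms
\begin{align*}
\rho&=\bar\Psi\eta_++\Psi\eta_-,&\rho_1&=\bar\Psi'\eta_++\bar\Psi\zeta_++\Psi'\eta_-+\Psi\zeta_-,\\
\theta&=-i(\bar\Psi\eta_+-\Psi\eta_-),& j&=-i(\bar\Psi\zeta_+-\bar\Psi'\eta_+-\Psi\zeta_-+\Psi'\eta_-),\\
e&=\bar\Psi'\zeta_++\Psi'\zeta_-,&\rho_2&=2e+2W\rho+\lambda\theta .
\end{align*}
Consider the system
\begin{equation}\label{schr}
\begin{gathered}
\eta_\pm'=\zeta_\pm\pm i\Psi_\pm G,\qquad \zeta_\pm'=(W\mp i\lambda)\eta_\pm\pm i\Psi_\pm'G,\\
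G=\frac\mu{2\lambda P}\Big(\frac{P''}P\rho-\rho_2+\lambda\rho_1\Big).
\end{gathered}
\end{equation}
Differentiating the linear forms along its solutions, we find
\[
\rho'=\rho_1,\quad \rho_1'=\rho_2,\quad j'=-\lambda\rho,\quad \lambda\theta'=\lambda j+2e'-2W\rho_1+2\lambda PG .
\]
Define $\varphi=-j/\lambda$ and $\lambda^2\psi=4e-\rho_2-\mu(\rho_1-\lambda\rho)$. The relations above give $\varphi'=\rho$ and $\psi'=\varphi$. In view of the algebraic identity
\[
4e=-2\sigma\rho_1-2vj-(\sigma^2+v^2)\rho,
\]
the definition of $\psi$ is exactly \eqref{psi} with $c=0$. The maps $(\eta,\zeta)\mapsto(\rho,\theta,\rho_1,j)\mapsto(\psi,\varphi,\rho,\rho')$ are invertible for $\lambda\ne0$. So \eqref{schr} is equivalent to the pressureless equation, and the boundary conditions read $\rho=j=0$.

\subsection{A periodic limit}
Fix $\beta>0$. For small $\delta>0$ set
\[
R=\delta^{-2},\qquad \mu=\frac{\beta\delta^3}{\sqrt2\,\pi},\qquad \lambda=\frac{\delta^2\Lambda}2,\qquad x=\frac{\delta y}{\sqrt2},\qquad \zeta_\pm=\frac{\delta\xi_\pm}{\sqrt2}.
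\]
The limit of \eqref{schr} will be the system
\begin{equation}\label{KP}
\frac{d\eta_\pm}{dx}=\xi_\pm,\qquad \frac{d\xi_\pm}{dx}=-(1\pm i\Lambda)\eta_\pm,
\end{equation}
where at the points $\frac\pi2+\pi\mathbb Z$ the functions $\eta_\pm$ are continuous and $\xi_\pm$ jump by
\begin{equation}\label{jump}
[\xi_\pm]=\pm\frac\beta\Lambda(\eta_+-\eta_-).
\end{equation}
Let $\mathcal M(\Lambda)$ be its transfer matrix from $x=0$ to $x=\pi$, and let $B(\eta,\xi)=(\eta_++\eta_-,\ \xi_+-\xi_-)$.

\begin{lemma}\label{l:lim}
For each integer $n\ge0$ and small $\delta$ there is $y_n\ge0$ with $P'(y_n)=0$ and $P(y_n)>1$, such that the map
\[
B_n^\delta(\Lambda):(\eta,\xi)(0)\mapsto(\delta\rho,\ i\sqrt2\,j)(y_n)
\]
converges to $(-1)^nB\mathcal M(\Lambda)^n$ as $\delta\to0$, locally uniformly on $\mathbb C_+$.
\end{lemma}
\begin{proof}
We work on $0\le x\le(n+1)\pi$. Since $H\ge H(0)=\delta^2-\delta^4/2>0$, we have $\sigma^2<2/P-1/P^2\le1$, and in particular $P>1/2$. From $H'=\mu\sigma^2$ we get $H,W=O(\delta^2)$. By Sturm comparison, $\Re\Psi$ has a bounded number of zeros, so the total phase $\frac12\int dy/P$ is bounded. Hence $H=\delta^2+O(\delta^3)$ and $2W/\delta^2=-1+O(\delta)$. The equation $\Psi''=W\Psi$ now gives
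\begin{equation}\label{cos}
\delta\Psi=\cos x+O(\delta),\qquad \sqrt2\,\Psi'=-\sin x+O(\delta).
\end{equation}
So $P'=2\Re(\bar\Psi\Psi')$ vanishes at a point $y_n$ with $x=n\pi+O(\delta)$, and $\delta^2P(y_n)\to1$.

The zeros $y_*$ of $\Re\Psi$ lie at $x\in\frac\pi2+\pi\mathbb Z+O(\delta)$. Let $D(y)$ be one plus the distance from $y$ to these zeros. By \eqref{cos} and $P>1/2$, $P$ is comparable to $D^2$, and $P''=2|\Psi'|^2+2WP$ is bounded. Since $\Im(\bar\Psi\Psi')=-1/2$, we have, locally uniformly in $h$,
\begin{equation}\label{node}
(\Psi,\Psi')(y_*+h)\to\pm\frac{(h+i,\,1)}{\sqrt2},\qquad P''(y_*+h)\to1 .
\end{equation}

As linear forms in $(\eta,\xi)$, $\rho=O(D)$, $\rho_1=O(1)$ and $\rho_2=O(\delta)$. Thus
\[
G=\frac{\beta\delta}{\sqrt2\,\pi\Lambda}\,\frac{P''\rho}{P^2}+O(\delta^2D^{-2}).
\]
Up to terms whose coefficients are $O(\delta)$ in $L^1(dy)$, system \eqref{schr} therefore reads
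\[
\eta_\pm'=\frac\delta{\sqrt2}\xi_\pm,\qquad
\xi_\pm'=-\frac\delta{\sqrt2}(1\pm i\Lambda)\eta_\pm\pm\frac{i\beta}{\pi\Lambda}\,\frac{\Psi_\pm'P''\rho}{P^2}.
\]
The last term is $O(D^{-3})|\eta|$. By Gronwall's lemma, solutions with bounded data are uniformly bounded. Outside the intervals $|y-y_*|\le\delta^{-1/2}$ this term is negligible in $L^1$, and we obtain \eqref{KP}. Across such an interval $\eta$ changes by $o(1)$. By \eqref{node} and dominated convergence, $\xi_\pm$ changes by
\[
\pm\frac{i\beta}{\pi\Lambda}\int_{\mathbb R}\frac{2\big((h-i)\eta_++(h+i)\eta_-\big)}{(1+h^2)^2}\,dh+o(1)=\pm\frac\beta\Lambda(\eta_+-\eta_-)+o(1).
\]
This is \eqref{jump}. Evaluating $\rho$ and $j$ at $y_n$ with \eqref{cos} finishes the proof.
\end{proof}

\begin{lemma}\label{l:mono}
The eigenvalues of $\mathcal M$ come in reciprocal pairs. For small $\beta>0$:
\begin{itemize}
\item[(i)] at some $\Lambda_*\in\mathbb C_+$ they have distinct moduli, and $B$ is injective on each plane spanned by two eigenvectors;
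\item[(ii)] analytic continuation along closed paths in $\mathbb C_+$ permutes the four eigenvalues transitively.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a_\pm^2=1\pm i\Lambda$, $C_\pm=\cos\pi a_\pm$, $S_\pm=a_\pm^{-1}\sin\pi a_\pm$ and $b=\beta/\Lambda$. The values $\eta^l$ of $(\eta_+,\eta_-)$ at consecutive jump points satisfy
\[
\eta^{l+1}+\eta^{l-1}=\mathcal W\eta^l,\qquad
\mathcal W=\begin{bmatrix}2C_++bS_+&-bS_+\\-bS_-&2C_-+bS_-\end{bmatrix}.
\]
Hence $\det(\omega-\mathcal M)=\omega^2\det(\omega+\omega^{-1}-\mathcal W)$. Each eigenvalue of $\mathcal W$ gives a reciprocal pair of eigenvalues of $\mathcal M$.

(i) For $\beta=0$ the eigenvalues are $e^{\pm i\pi a_+}$ and $e^{\pm i\pi a_-}$. At $\Lambda=-3i$ we have $a_+=2$ and $a_-=i\sqrt2$, so their moduli are distinct at any nearby $\Lambda_*\in\mathbb C_+$. The images under $B$ of the eigenvectors are $(1,\pm ia_+)$ and $(1,\mp ia_-)$, which are pairwise independent. Both properties persist for small $\beta$.

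(ii) The discriminant of $\mathcal W$ is the product of the two functions
\[
2(C_+-C_-)+b\big(S_+-S_-\pm2i\sqrt{S_+S_-}\big).
\]
At $\Lambda=4\sqrt3$ we have $a_\pm=2\pm i\sqrt3$, $C_+=C_-$ and $S_\pm=\pm i\sinh(\pi\sqrt3)/a_\pm$. So $S_+S_-\ne0$ there, and
\[
\partial_\Lambda(C_+-C_-)=-\frac{i\pi}2(S_++S_-)\ne0 .
\]
For small $\beta>0$, each of the two functions has one simple zero near $4\sqrt3$, and these zeros differ. A small loop around one of them exchanges the two reciprocal pairs.

Near $\Lambda=-3i$ we write
\[
\det(\mathcal W-2)=(2C_--2)\,S_+\Big(b-2a_+\tan\frac{\pi a_+}2\,\Big(1+\frac{bS_-}{2C_--2}\Big)\Big).
\]
Here $2a_+\tan(\pi a_+/2)=\frac{i\pi}2(\Lambda+3i)+O(|\Lambda+3i|^2)$. By the implicit function theorem, the last factor has a simple zero at
\[
\Lambda=-3i+\frac{2\beta}{3\pi}+O(\beta^2),
\]
which lies in $\mathbb C_+$. The other factors do not vanish there, and the second eigenvalue of $\mathcal W$ is close to $2\cosh(\pi\sqrt2)$. So a small loop around this zero exchanges $\omega$ and $\omega^{-1}$ in one pair. The two loops generate a transitive group.
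\end{proof}

\subsection{Existence of an unstable eigenvalue}
We use two results on holomorphic curves.

\emph{Rescaling lemma} \cite{Za,AK}. Suppose a sequence of holomorphic maps $F_j$ from a plane domain $\mathcal U$ to $\mathbb P^m$ is not normal. Then, along a subsequence, there are $\Lambda_j\to\Lambda_0\in\mathcal U$ and $r_j\to0$ such that $F_j(\Lambda_j+r_j\,\cdot)$ converges locally uniformly to a nonconstant holomorphic map $\mathbb C\to\mathbb P^m$.

\emph{Picard type theorem} \cite[Theorem 1]{Er}. Let $\mathbb G\subset\mathbb P^m$ be closed, and take $2n+1$ hypersurfaces, no $n+1$ of which have a common point in $\mathbb G$. Then every holomorphic map $\mathbb C\to\mathbb G$ that omits them is constant.

\begin{lemma}\label{l:half}
There are $R>1$ and $0<\mu<1$ for which the half line problem has a solution with $\lambda\in\mathbb C_+$.
\end{lemma}
\begin{proof}
Fix $\beta$ as in Lemma \ref{l:mono}. Let $\mathbb G\subset\mathbb P(\bigwedge^2\mathbb C^4)$ be the Grassmannian of planes. Define linear forms on $\bigwedge^2\mathbb C^4$ by
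\[
\mathcal L_n(\Lambda)(Y_1\wedge Y_2)=\det(B\mathcal M^nY_1,\,B\mathcal M^nY_2).
\]

\emph{Step 1: thirteen hyperplanes.} Outside a discrete subset of $\mathbb C_+$, the matrix $\mathcal M$ has distinct eigenvalues $\omega_1$, $\omega_2$, $\omega_3=\omega_2^{-1}$, $\omega_4=\omega_1^{-1}$, with eigenvectors $e_i$. For $Y=\sum_{i<j}Y_{ij}\,e_i\wedge e_j$ and $c_{ij}=\det(Be_i,Be_j)$,
\[
\mathcal L_nY=\sum_{i<j}(\omega_i\omega_j)^nc_{ij}Y_{ij}=\sum_{l=1}^5t_l^n\,h_l(Y).
\]
In the last sum the two terms with $\omega_i\omega_j=1$ have been grouped. If all $c_{ij}\ne0$, the forms $h_l$ have no common zero in $\mathbb G$. Indeed, at a common zero only $Y_{14}$ and $Y_{23}$ are nonzero, and both are, which violates the Pl\"ucker relation.

At $\Lambda_*$ all $c_{ij}\ne0$, and the five $t_l$ have distinct moduli. So for a large integer $n_0$, every $5\times5$ minor of the matrix $(t_l^n)$, $n\in\{0,n_0,\dots,12n_0\}$, is nonzero there: one term of its expansion dominates the others.

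Let $\mathcal U\subset\mathbb C_+$ be the set where the eigenvalues are distinct and all the $c_{ij}$ and all these minors are nonzero. These conditions are analytic and independent of the labelling. Hence $\mathcal U$ is obtained from $\mathbb C_+$ by removing a discrete set, and then a discrete subset of what remains. It is therefore connected, and the paths in Lemma \ref{l:mono}(ii) can be taken in $\mathcal U$. For $\Lambda\in\mathcal U$, no five of the thirteen hyperplanes $\mathcal L_n(\Lambda)=0$ meet in $\mathbb G$.

\emph{Step 2: normality.} Let $F_j:\mathcal U\to\mathbb G$ be holomorphic. Suppose that for each $n$ there are holomorphic linear forms $\mathcal L_{n,j}\to\mathcal L_n$ such that, for large $j$, $\mathcal L_{n,j}F_j$ vanishes nowhere or identically. We claim that $(F_j)$ is normal.

If not, rescaling gives a nonconstant map $F:\mathbb C\to\mathbb G$ and a point $\Lambda_0\in\mathcal U$. By Hurwitz's theorem, each hyperplane $\mathcal L_n(\Lambda_0)=0$ either contains $F(\mathbb C)$ or misses it. At most four of the thirteen contain it, so nine miss it. This contradicts the Picard type theorem.

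\emph{Step 3: an invariant plane.} Suppose the lemma is false. Let $F^\delta(\Lambda)\in\mathbb G$ be the plane of values $(\eta,\xi)(0)$ of the solutions of \eqref{schr} that decay at $+\infty$. It is holomorphic on $\mathbb C_+$. The profile restricted to $[y_n,\infty)$ solves \eqref{p0} with $R$ replaced by $P(y_n)$. So, by our assumption, $B_n^\delta(\Lambda)$ is injective on $F^\delta(\Lambda)$ for every $\Lambda\in\mathbb C_+$.

By Lemma \ref{l:lim} and Step 2, $F^\delta$ converges along a sequence $\delta\to0$ to a holomorphic map $F:\mathcal U\to\mathbb G$. By Hurwitz's theorem, each $\mathcal L_nF$ vanishes nowhere or identically. Since $\mathcal L_n\mathcal M^jF=\mathcal L_{n+j}F$, Step 2 applies also to the maps $\mathcal M^jF$. Let $F_\infty$ be the limit of a subsequence as $j\to\infty$.

Near $\Lambda_*$ the eigenvalues have distinct moduli. Choosing a basis of $F(\Lambda)$ in echelon form with respect to the eigenvectors, we see that $\mathcal M^jF(\Lambda)$ tends to a plane spanned by two of them. Thus $\mathcal MF_\infty=F_\infty$ near $\Lambda_*$, and hence on all of $\mathcal U$. The characteristic polynomial of $\mathcal M$ restricted to $F_\infty$ is then a quadratic factor of $\det(\omega-\mathcal M)$ with coefficients holomorphic on $\mathcal U$. This contradicts Lemma \ref{l:mono}(ii).
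\end{proof}

\begin{theorem}\label{t:unst}
Let $k=\sqrt2$. There are $R>1$, $\mu>0$ and $\gamma_0$ with the following property. For every $\gamma\ge\gamma_0$, system \eqref{sys} has an oscillatory Lax shock profile with
\[
s=1,\qquad P^-=RP^+,\qquad u^+=0,\qquad 0<u^-<c^-,
\]
for which $L$ has an eigenvalue with positive real part. Moreover $u^-/c^-\to0$ as $\gamma\to\infty$. In particular, \eqref{sub} does not imply spectral stability.
\end{theorem}
\begin{proof}
Apply Lemmas \ref{l:half} and \ref{l:wall}, and rescale the density so that $K=1$. The profile oscillates by Lemma \ref{l:mon}, because $\mu<1$ and $q=1-(c^+)^2\to1$.
\end{proof}

\end{document}
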